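\documentclass[aps,pre,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Crossover to regular dynamics for dilute wave packets in
one-dimensional disordered nonlinear lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the finite-time maximum Lyapunov exponent $\Lambda$ of
wave packets in the disordered Klein-Gordon and discrete nonlinear
Schr\"odinger chains. Simulations \cite{SMS18} give $\Lambda\propto t^{-0.25}$
(weak chaos) and $\Lambda\propto t^{-0.3}$ (strong chaos), and never the law
$t^{-1}$ of regular motion. We prove that the regular law prevails in
sufficiently dilute packets, at every strength of disorder and nonlinearity.
Fix any $A$ and $\varepsilon>0$, and consider packets of small density $\rho$
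and width $L$. Outside a set of disorder realizations of probability
$L\rho^{2-\varepsilon}+\rho^{1-\varepsilon}$, every such packet, after a random
change of its initial condition of relative size as small as $\rho^{A}$, obeys
$|\Lambda(t)|\le C\ln(1/\rho)/t$ for all $t\le\rho^{-A}$ with probability at
least $1-\rho^A$. This covers wide packets of any fixed norm or energy. For
finite chains in equilibrium we deduce that the infinite-time exponent is
smaller than any power of $\rho$, except with probability of order
$L\rho^{2-\varepsilon}$. The proof shows that resonances are isolated and that
an isolated resonance typically stretches deviation vectors only polynomially.
\end{abstract}

\maketitle

%==============================
\section{Introduction}

All normal modes of a linear disordered chain are localized \cite{A58,KS80}.
Nonlinearity couples them, and simulations of the disordered Klein-Gordon
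(DKG) and discrete nonlinear Schr\"odinger (DDNLS) lattices show wave packets
that spread subdiffusively. The second moment grows as $t^{1/3}$ in the `weak
chaos' regime and as $t^{1/2}$ in the `strong chaos' regime
\cite{FKS09,LBKSF10}. The theories of these laws assume that the packet stays
chaotic however dilute it becomes.

This assumption was tested by Skokos, Gkolias and Flach \cite{SGF13} and, for
both models and both regimes, by Senyange, Many Manda and Skokos \cite{SMS18}.
Up to $t\approx10^8$ they found that the finite-time maximum Lyapunov exponent
decays as $\Lambda\propto t^{\alpha_\Lambda}$, with
$\alpha_\Lambda\approx-0.25$ or $-0.3$. They saw no crossover to the regular
value $\alpha_\Lambda=-1$ anticipated in \cite{JKA10}. Similar behavior was
later reported in two dimensions \cite{MSS20}.

Studies of finite chains point the other way. Pikovsky and Fishman \cite{PF11}
found numerically that $L$ sites at density $\rho$ are chaotic with a
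probability proportional to $L\rho^{\zeta}$, $\zeta\approx 9/4$. Basko
\cite{B11,B12} argued that chaos is dominated by places where two resonances
coincide. For a chain without harmonic coupling he obtained $\zeta=2$ and
confirmed it numerically. At fixed norm, where $\rho\propto1/L$, any $\zeta>1$
makes chaos disappear as $L\to\infty$. If single resonances sufficed, as in
\cite{ILF11}, a finite probability of chaos would remain.

The rigorous results we know of do not decide this question. They construct
special invariant tori \cite{FSW86}, bound spreading for long times at weak
coupling or nonlinearity \cite{BFG88,WZ09,CSZ21,X26}, or bound decorrelation
in equilibrium \cite{DHP23}. For chains without harmonic coupling, De Roeck
\emph{et al.} \cite{DGHH25} proved that the maximum of a packet decays more
slowly than any power of time. Slow transport, however, is compatible with
local chaos, and these transport bounds do not control $\Lambda$.

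Here we bound $\Lambda$ itself, for exactly the models of \cite{SMS18} and for
all values of their parameters. We prove that the regular law holds for
typical packets of width up to $\rho^{-2+o(1)}$, during times given by any
power of $1/\rho$. On these time scales this establishes the upper bound in
Basko's scaling law. The range of widths goes far beyond $L\sim1/\rho$, where
resonances can no longer be avoided, so we have to control the motion inside
them.

Section~\ref{sec:models} introduces the models and the tools. In
Sect.~\ref{sec:res} we state and prove the results, and in
Sect.~\ref{sec:sum} we compare them with the simulations and describe their
limits.

%==============================
\section{Models and methods}
\label{sec:models}

The state is $x=(x_l)\in\ell^2$ with $x_l=(q_l,p_l)$. The lattice is either
$\mathbb Z$ or the finite chain $|l|\le L$ with fixed ends. The Hamiltonians
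are
\begin{align}
H_K&=\sum_l \frac{p_l^2}{2}+\frac{\tilde\epsilon_l}{2}q_l^2+\frac{q_l^4}{4}
 +\frac{(q_{l+1}-q_l)^2}{2W},\\
H_D&=\sum_l \epsilon_l|\psi_l|^2+\frac\beta2|\psi_l|^4
 -(\psi_{l+1}\psi_l^*+\psi_{l+1}^*\psi_l),
\end{align}
where $\psi_l=(q_l+ip_l)/\sqrt2$, $W>0$ and $\beta\ge0$. The parameters
$\tilde\epsilon_l\in[\frac12,\frac32]$ and
$\epsilon_l\in[-\frac W2,\frac W2]$ are independent and uniformly distributed.
The DDNLS system also conserves the norm $S=\sum_l|\psi_l|^2$.

Deviation vectors evolve as $w(t)=M(t)w(0)$, where $M(t)$ is the tangent map
of the flow, and $\Lambda(t)=t^{-1}\ln(\|w(t)\|/\|w(0)\|)$. Since $M$ is
symplectic, $\|M^{-1}\|=\|M\|$. Hence, for every choice of $w(0)$,
\begin{equation}
|\Lambda(t)|\le t^{-1}\ln\|M(t)\|.
\end{equation}
The infinite-time exponent is
$\Lambda_1=\lim_{t\to\infty}t^{-1}\ln\|M(t)\|\ge0$.

\emph{Normal modes.} Put $V_l=\epsilon_l$ or $V_l=W(\tilde\epsilon_l-1)$. Both
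linear problems reduce to the Anderson equation
\begin{equation}\label{eq:And}
f(l+1)+f(l-1)=(V_l-E)f(l).
\end{equation}
It has real orthonormal eigenfunctions $\phi_\nu$ with eigenvalues
$E_\nu\in\Sigma=[-\frac W2-2,\frac W2+2]$. For the DKG model let
$\omega_\nu=\kappa_\nu=[(E_\nu+W+2)/W]^{1/2}$. For the DDNLS model we add
$(W+3)S$ to $H_D$, which changes neither $|x_l(t)|$ nor $\|M(t)\|$, and let
$\omega_\nu=E_\nu+W+3$, $\kappa_\nu=1$. In both cases
$\omega_\nu\ge1/\sqrt2$, and $d\omega/dE$ is bounded away from $0$ and
$\infty$ on $\Sigma$. Define
\[
a_\nu=\frac{\kappa_\nu^{1/2}\langle\phi_\nu,q\rangle
+i\kappa_\nu^{-1/2}\langle\phi_\nu,p\rangle}{\sqrt{2\rho}} .
\]
Then $i\dot a_\nu=\partial H/\partial\bar a_\nu$ with
\begin{equation}
H=H_2+\rho F_0,\qquad H_2=\sum_\nu\omega_\nu|a_\nu|^2 ,
\end{equation}
where $F_0$ is the sum of the on-site quartic terms evaluated at
$x/\sqrt\rho$. This change of variables alters $\|M\|$ by a bounded factor.

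\emph{Conventions.} We fix $\varepsilon\in(0,1)$ and $A\ge4$, and write
\[
T=\rho^{-A},\qquad R=\lceil\ln^2\rho\rceil,\qquad c_0=10^3 .
\]
Constants $C$ may depend on the model, on $\varepsilon$ and on $A$, and $\rho$
is always small enough in terms of these. A quantity is \emph{negligible} if
it is $O(\rho^j)$ for every $j$, uniformly in the data under consideration.

\emph{Localization.} We use the Kunz-Souillard theorem \cite{KS80,AW15}. The
spectrum of (\ref{eq:And}) is almost surely pure point and simple, and
$\mathbb E\sum_\nu|\phi_\nu(l)\phi_\nu(l')|\le Ce^{-2\gamma|l-l'|}$ with
$\gamma>0$, on $\mathbb Z$ and uniformly on finite chains. By Markov's
inequality,
\begin{equation}\label{eq:loc}
\sum_{l,l'}\frac{e^{\gamma|l-l'|}}{(1+|l'|)^2}
\sum_\nu|\phi_\nu(l)\phi_\nu(l')|\le\rho^{-2}
\end{equation}
with probability at least $1-C\rho^2$. By normalization each mode has a site
$l_\nu$, its \emph{center}, with $|\phi_\nu(l_\nu)|\ge\frac12(1+|l_\nu|)^{-1}$.
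Then (\ref{eq:loc}) gives
$\sum_{\nu:\,l_\nu=l'}|\phi_\nu(l)|\le2\rho^{-2}(1+|l'|)^3e^{-\gamma|l-l'|}$.
Consequently, for sites, centers and intervals in $[-2\rho^{-2},2\rho^{-2}]$:
\begin{description}
\item[(L1)] for each site $l$, $\sum_{\nu:\,|l_\nu-l|>R}|\phi_\nu(l)|$ is
negligible;
\item[(L2)] for each center $l_\nu$, $\sum_{l:\,|l-l_\nu|>R}|\phi_\nu(l)|$ is
negligible;
\item[(L3)] an interval of $d\ge R$ sites contains the centers of at most $Cd$
modes.
\end{description}
Property (L3) follows from (L2) and $\sum_\nu\phi_\nu(l)^2=1$.

%==============================
\section{Analytical results}
\label{sec:res}

We consider the initial excitations
\begin{equation}\label{eq:init}
x_l(0)=\sqrt\rho\,\bigl(u_l+\sigma g_l\mathbf 1_{|l|\le L}\bigr),
\qquad T^{-1}\le\sigma\le1 .
\end{equation}
The $g_l$ are independent standard Gaussian vectors in $\mathbb R^2$. The
profile $u$ is arbitrary, subject to
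\begin{equation}\label{eq:u}
|u_l|\le2,\qquad \|u\mathbf 1_{|l|>L}\|\le T^{-2c_0}.
\end{equation}
The choice $u=0$, $\sigma=1$ is a packet with random phases and amplitudes.
The choice $\sigma=1/T$ is a prescribed packet, for instance a block
excitation of the type used in \cite{SMS18}, known up to a tiny error. The
evolution itself is deterministic.

%==============================
\subsection{Lyapunov exponents}

\begin{theorem}\label{th:1}
For either model, any $W>0$, $\beta\ge0$, $\varepsilon\in(0,1)$ and $A\ge4$,
there is $\rho_0>0$ with the following property. Let $\rho<\rho_0$ and
$\ln(1/\rho)\le L\le\rho^{-2}$. There is a set $\mathcal G$ of disorder
realizations with
\begin{equation}\label{eq:G}
\PP(\mathcal G^c)\le L\rho^{2-\varepsilon}+\rho^{1-\varepsilon}
\end{equation}
such that, for every realization in $\mathcal G$ and all $u,\sigma$ as in
(\ref{eq:init}) and (\ref{eq:u}), with probability at least $1-\rho^A$ over
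$g$,
\begin{equation}\label{eq:main}
\|M(t)\|\le T^{c_0},\qquad
|\Lambda(t)|\le\frac{c_0A\ln(1/\rho)}{t}
\qquad\text{for all }0<t\le T=\rho^{-A}.
\end{equation}
During this time the $\ell^2$ norm of $x(t)$ outside
$|l|\le L+\ln^7(1/\rho)$ stays below $\sqrt\rho/T$. For the finite chain the
last term of (\ref{eq:G}) can be dropped.
\end{theorem}

The set $\mathcal G$ does not depend on $u$, so $u$ may depend on the
disorder. For a packet of fixed norm or energy, however large, we have
$\rho\propto1/L$, and (\ref{eq:main}) fails with probability
$O(L^{-1+\varepsilon})$.

On the finite chain let $\mu_\rho$ be the invariant probability measure with
density proportional to $e^{-H_K/\rho}$ (DKG) or $e^{-S/\rho}$ (DDNLS).

\begin{theorem}\label{th:2}
Fix the model, $\varepsilon$ and $A$ as above. For small $\rho$ and
$\ln(1/\rho)\le L\le\rho^{-2}$, with probability at least
$1-L\rho^{2-\varepsilon}$ over the disorder,
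\begin{equation}
\int\Lambda_1\,d\mu_\rho\le\rho^{A}.
\end{equation}
\end{theorem}

The proofs occupy the rest of this section. We show that resonances are
isolated, so that the normal form is integrable to high order. We then bound
the growth of its deviation vectors by a power of $T$. This power must not
depend on the order of the normal form, because the order has to be chosen so
that the remainder is too small to matter after such growth.

%==============================
\subsection{Resonance statistics}

We need the joint distribution of several eigenvalues, which may be far apart
or arbitrarily close. Decorrelation at two distinct energies is due to Klopp
\cite{K11}; see \cite{T12} for more energies in a model with off-diagonal
disorder, and \cite{DHP23} for small-divisor bounds. The use of the area
formula with B\'ezout's theorem comes from Aizenman and Warzel \cite{AW09},
whose bound requires distinct eigenfunction profiles. We avoid that
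requirement by adding to each eigenvalue a variable conjugate to it under the
Poisson bracket of the Toda lattice \cite{F74,M75}.

In Lemmas~\ref{l:obs} and \ref{l:joint} we work on the sites $1,\dots,\ell$,
and constants depend only on $W$, $m$ and $Q$. For two real solutions $f,f'$
of (\ref{eq:And}) at the same energy, let $[f,f']$ be the pair of sequences
\begin{align*}
y(l)&=f(l)f'(l), &&0\le l\le\ell+1,\\
z(l)&=f(l)f'(l+1)+f(l+1)f'(l), &&0\le l\le\ell .
\end{align*}

\begin{lemma}\label{l:obs}
Let $m\ge1$, $Q>0$, $0<\eta<1$ and $\ell\ge\ell_0(m,Q)$. Outside an event of
probability $C\ell\eta^Q$, every sum $(y,z)=\sum_{j=1}^m[f_j,f_j']$, at any
energies $e_1,\dots,e_m\in\Sigma$, satisfies
\begin{equation}\label{eq:obs}
\|(y,z)\|_\infty\le C\eta^{-1}\max_{1\le l\le\ell}|y(l)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $(y^i,z^i)=\sum_je_j^i[f_j,f_j']$. Equation (\ref{eq:And}) gives
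\begin{align}
z^i(l)&=2V_ly^i(l)-2y^{i+1}(l)-z^i(l-1),\label{eq:z}\\
y^i(l+1)&=V_l^2y^i(l)-V_l\bigl[2y^{i+1}(l)+z^i(l-1)\bigr]\nonumber\\
&\quad+y^{i+2}(l)+z^{i+1}(l-1)+y^i(l-1).\label{eq:y}
\end{align}
Each $e_j$ is a root of $\prod_k(E-e_k)$, so the moments with $i\ge m$ are
combinations of those with $i<m$, with coefficients polynomial in
$e=(e_j)$. Therefore the vector
$s(l)=(y^i(l),y^i(l-1),z^i(l-1))_{0\le i<m}\in\mathbb R^{3m}$ obeys a linear
recursion. Its matrix and the inverse matrix are polynomial in $(V_l,e)$,
hence bounded. We study this recursion for arbitrary initial vectors.

Fix $e$ and $s(l_0)$, and suppose that $y^0(l)$ vanishes for
$l_0\le l\le l_0+2m$, identically in the potentials. We claim that
$s(l_0)=0$. Suppose $y^i\equiv0$ on $[l_1,l_2]$. For $l_1\le l<l_2$ the
coefficient of $V_l$ in (\ref{eq:y}) must vanish, so
$2y^{i+1}(l)+z^i(l-1)\equiv0$. By (\ref{eq:z}), $z^i\equiv0$ on
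$[l_1,l_2-1]$, and then $y^{i+1}\equiv0$ on $[l_1+1,l_2-1]$. Induction on $i$
gives $s(l_0+m)\equiv0$, and the claim follows by invertibility.

Thus, for $\|s(l_0)\|=1$, the sum $\sum_{l=l_0}^{l_0+2m}y^0(l)^2$ is a nonzero
polynomial of degree at most $8m$ in $V_{l_0},\dots,V_{l_0+2m-1}$. By
compactness its norm is bounded below uniformly in $(e,s(l_0))$. By the
sublevel-set inequality for polynomials \cite{CW01}, it is smaller than $\tau$
with probability at most $C\tau^{1/(8m)}$.

Now take a window of $J$ consecutive blocks of this kind, and condition on
them in turn. For fixed $(e,s(l_0))$ and any constant $C'$, the probability
that $|y^0|\le C'\eta$ throughout the window is $O(\eta^{J/(4m)})$. The values
of $y^0$ in the window are Lipschitz in $(e,s(l_0))$, and
$\Sigma^m\times\mathbb S^{3m-1}$ has an $\eta$-net of at most $C\eta^{-4m}$
points. Choose $J$ with $J/(4m)-4m\ge Q$. Outside an event of probability
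$C\eta^Q$ we then have $\max|y^0|\ge\eta\|s(l_0)\|$ in the window, for all $e$
and $s(l_0)$ at once. There are at most $\ell$ windows, and every site is
within a bounded distance of the start of one. This proves (\ref{eq:obs}).
\end{proof}

\begin{lemma}\label{l:joint}
With $m,Q,\eta,\ell$ as above, let $B\subset\mathbb R^m$ be a Borel set. The
probability that the chain of $\ell$ sites has distinct eigenvalues with
$(E_1,\dots,E_m)\in B$ is at most
$C\ell^{5m}\eta^{-2m}|B|+C\ell\eta^Q$.
\end{lemma}

\begin{proof}
The eigenvalues are simple and analytic in $V$. Fix one of the at most
$\ell^m$ choices of their labels. Let $f(l;E)$ solve (\ref{eq:And}) with
$f(0)=0$, $f(1)=1$, so that $f(\ell+1;E_j)=0$. Put $X_j=\ln|f(\ell;E_j)|$.
Transfer matrices and their inverses are bounded, so $|X_j|\le C\ell$.

We have $\partial E_j/\partial V_l=\phi_j(l)^2$. Let $v$ be the solution at
$E_j$ with $v(\ell)=0$ and $v(\ell-1)=1/f(\ell;E_j)$. Differentiating
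(\ref{eq:And}), multiplying by $v$ and summing over $l$ gives
$dX_j=\sum_lf(l;E_j)v(l)(dV_l-dE_j)$. Hence
$\partial X_j/\partial V_l=\phi_j(l)\phi_j'(l)$, where $\phi_j'$ is a solution
at $E_j$ with $\phi_j(l+1)\phi_j'(l)-\phi_j(l)\phi_j'(l+1)=1$.

Let $G$ be the matrix whose $2m$ columns are $[\phi_j,\phi_j]$ and
$[\phi_j,\phi_j']$. Its rows $y(1),\dots,y(\ell)$ form the Jacobian matrix $Y$
of $(E,X)$. To bound $G$ from below, consider the antisymmetric form
\[
\Omega\bigl((y,z),(y',z')\bigr)=\sum_{l=0}^{\ell}
z'(l)[y(l+1)-y(l)]-z(l)[y'(l+1)-y'(l)],
\]
whose norm is at most $2$. We evaluate it on $[\phi_i,\phi_i]$ and $[v,v']$,
where now $v=\phi_j$ and $v'\in\{\phi_j,\phi_j'\}$. Let
$D(l)=\phi_i(l+1)v(l)-\phi_i(l)v(l+1)$, and define $D'$ likewise from $v'$.
Expanding shows that the $l$th summand equals
\[
D(l)\bigl[(\phi_iv')(l+1)+(\phi_iv')(l)\bigr]
+D'(l)\bigl[(\phi_iv)(l+1)+(\phi_iv)(l)\bigr].
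\]
Also $D(l)-D(l-1)=(E_j-E_i)(\phi_iv)(l)$, and likewise for $D'$; here we
continue the solutions with any values of $V_0$ and $V_{\ell+1}$. So
$E_j-E_i$ times the summand is the increment of $D(l)D'(l+1)+D'(l)D(l+1)$.
Since $D$ vanishes at $-1,0,\ell,\ell+1$, the sum is zero for $i\ne j$. For
$i=j$ we have $D=0$ and $D'$ constant, and the sum is $2D'$. Thus
\[
\Omega([\phi_i,\phi_i],[\phi_j,\phi_j])=0,\qquad
\Omega([\phi_i,\phi_i],[\phi_j,\phi_j'])=2\delta_{ij}.
\]
The matrix of $\Omega$ on the columns of $G$ therefore has determinant
$2^{2m}$. As $\|\Omega\|\le2$, it follows that $\det G^{\top}G\ge1$.

When (\ref{eq:obs}) holds, $G^\top G\le C\ell\eta^{-2}Y^\top Y$ as quadratic
forms. The Cauchy-Binet formula then yields
\begin{equation}\label{eq:CB}
1\le C\ell^m\eta^{-2m}\sum_{\Gamma}|\det Y_\Gamma| ,
\end{equation}
where $\Gamma$ runs over the at most $\ell^{2m}$ sets of $2m$ sites.

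Fix the potentials outside $\Gamma$. A preimage of a value $(e,\xi)$ of
$(E,X)$ solves the polynomial system $f(\ell+1;e_j)=0$,
$f(\ell;e_j)^2=\exp(2\xi_j)$, whose degrees in $V_\Gamma$ are at most $4m$. If
$\det Y_\Gamma\ne0$, this solution is nondegenerate, because $E_j$ is a simple
root of $f(\ell+1;\cdot)$. By B\'ezout's theorem there are at most
$(4m)^{2m}$ such preimages. The area formula now gives
$\mathbb E[\,|\det Y_\Gamma|\mathbf 1_{E\in B}]\le C\ell^m|B|$. Insert this in
(\ref{eq:CB}) and sum over the labels.
\end{proof}

We return to the wave packet. Fix an integer $n$ with
$\varepsilon(n+1)/6\ge2c_0A+4$, and set
\[
\delta=\rho^{1-\varepsilon/3},\qquad \cN=\{\nu:|l_\nu|\le L+5R^3\}.
\]
By (L3), $|\cN|\le C\rho^{-2}$. Distances between modes are distances between
their centers. A \emph{resonance} is a nonzero $k\in\mathbb Z^{\cN}$ whose
support has diameter at most $R^2$, with $\sum_\nu|k_\nu|\le2n+2$ and
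$|k\cdot\omega|\le\delta$. Let $\mathcal G$ be the event on which
(\ref{eq:loc}) holds together with:
\begin{description}
\item[(G1)] two resonances whose supports are within distance $R^3$ are
proportional;
\item[(G2)] no resonance involves a mode with $|l_\nu|>L-3R^3$.
\end{description}
Condition (G2) is omitted for the finite chain.

\begin{lemma}\label{l:G}
The event $\mathcal G$ satisfies (\ref{eq:G}), without the last term for the
finite chain.
\end{lemma}

\begin{proof}
Suppose that (\ref{eq:loc}) holds and (G1) fails for $k,k'$. These involve
$m\le4n+4$ modes. Let $l$ be the center of one of them, and restrict the
lattice to the box $[l-2R^3,l+2R^3]$. By (L2), the restricted modes are
orthonormal eigenvectors of the box up to negligible errors. By the spectral
theorem, any $j$ of them force at least $j$ eigenvalues of the box into a
negligible neighborhood of their energies. By Hall's matching theorem we can
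thus assign distinct box eigenvalues to the $m$ modes, with negligible errors.

These eigenvalues lie in
$B=\{E\in\Sigma^m:|k\cdot\omega(E)|,|k'\cdot\omega(E)|\le2\delta\}$. Since
$k,k'$ are linearly independent integer vectors, $|B|\le C\delta^2$. Apply
Lemma~\ref{l:joint} with $\eta=\rho^{\varepsilon/(12m)}$ and
$Q=24m/\varepsilon$. There are at most $LR^C$ boxes and a bounded number of
coefficient patterns, so the probability is at most
$LR^C\rho^{2-5\varepsilon/6}$. For (G2) there are at most $R^C$ boxes and
$|B|\le C\delta$, which gives $R^C\rho^{1-\varepsilon/2}$. Adding the
probability $C\rho^2$ that (\ref{eq:loc}) fails proves the lemma.
\end{proof}

From now on we fix a disorder realization in $\mathcal G$.

%==============================
\subsection{Normal form}

Let $F$ be obtained from $F_0$ by keeping only the sites $|l|\le L+4R^3$ and,
in the mode expansion of each $x_l$, only the modes with $|l_\nu-l|\le R$. It
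involves only modes of $\cN$. Let $\mathcal D$ be the set on which
$|a_\nu|\le R^4$ for all $\nu\in\cN$. The next lemma is a local Birkhoff
normal form of a standard kind \cite{BFG88,WZ09}.

\begin{lemma}\label{l:NF}
There is a canonical map $\Phi$, acting only on the modes of $\cN$ and with
$\Phi(0)=0$, such that on $\mathcal D$
\[
(H_2+\rho F)\circ\Phi=H_2+Z+\mathcal R,
\]
and the following hold.

(a) $Z$ is a real polynomial of degree at most $2n+2$ with coefficients at
most $\rho R^C$. Each of its monomials $b^\alpha\bar b^{\alpha'}$ involves
modes within distance $R^2$ of each other, and $\alpha-\alpha'$ is zero or a
resonance.

(b) The first and second derivatives of $\mathcal R$ have norm at most
$T^{-2c_0}$.

(c) $\Phi^{\pm1}$ are analytic on the complex polydisc of radius $2R^4$, move
each coordinate by at most $1$, and are $2$-Lipschitz in $\ell^2$.

(d) If two points of $\mathcal D$ differ negligibly on the modes within
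distance $R^3$ of a set of sites, their images under $\Phi^{\pm1}$ differ
negligibly on the modes centered in that set.
\end{lemma}

\begin{proof}
Say that a homogeneous polynomial of bounded degree, at least $4$, has
\emph{size} $d$ if its monomials have diameter at most $CR$ and its
coefficients are at most $R^Cd$. Then $F$ has size $1$, and by (L3) sizes
multiply under Poisson brackets.

Let $\Phi_\lambda$ be the time-one flow of $\sum_{j=1}^n\lambda^j\chi_j$, with
$\chi_j$ of degree $2j+2$. The coefficient of $\lambda^j$ in
$(H_2+\lambda F)\circ\Phi_\lambda$ is $\{H_2,\chi_j\}+G_j$. Here $G_j$ is a
combination of iterated brackets of $F$ with $\chi$'s of total order $j-1$,
and of $\{H_2,\chi_i\}$, $i<j$, with $\chi$'s of total order $j-i$. Let $Z_j$
collect the monomials of $G_j$ with $|(\alpha-\alpha')\cdot\omega|\le\delta$.
Choose $\chi_j$ to cancel the others, which requires division by
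$(\alpha-\alpha')\cdot\omega$. By induction, $G_j$, $Z_j$ and
$\{H_2,\chi_j\}$ have size $\delta^{1-j}$, and $\chi_j$ has size
$\delta^{-j}$. With $\Phi=\Phi_\rho$ and $Z=\sum_j\rho^jZ_j$ we obtain (a).

Let $\lambda$ be complex with $|\lambda|\le\rho^{1-\varepsilon/6}$, and treat
$a,\bar a$ as independent variables of modulus at most $3R^4$. The components
of the generating vector field are at most $R^C\rho^{\varepsilon/6}\ll1$, and
so are the absolute row and column sums of its Jacobian. This gives (c). The
Jacobian has range at most $R^2$. So the Lipschitz bound also holds with the
weight $\exp(-d_\nu/R^2)$, where $d_\nu$ is the distance of $l_\nu$ from the
given set. Since $e^{-R}$ is negligible, (d) follows.

On the polydisc of radius $2R^4$, the part of
$(H_2+\lambda F)\circ\Phi_\lambda$ that involves $\cN$ is analytic in
$\lambda$ and bounded by $|\cN|R^C\le\rho^{-3}$. Its Taylor remainder at
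$\lambda=\rho$ is therefore at most
$2\rho^{-3+\varepsilon(n+1)/6}\le2\rho T^{-2c_0}$. Cauchy's estimate gives
(b).
\end{proof}

%==============================
\subsection{Deviation vectors}

An isolated resonance is a system with one degree of freedom. It may have
separatrices and degenerate equilibria, and we have no control over its shape.
For generic nearly integrable systems of fixed dimension, such resonances are
mostly filled with invariant tori \cite{BC23}. We need less, but without any
genericity assumption, and use the following estimate.

\begin{lemma}\label{l:plane}
Let $X$ be a Hamiltonian vector field in two dimensions, and let $v>0$.
Suppose that along an orbit, for $0\le t\le T$, we have $|X|\le m_1$,
$\|DX\|\le m_2$ and
\begin{equation}\label{eq:slow}
\int_0^T\mathbf 1_{|X|\le v}\,\|DX\|\,dt\le1 .
\end{equation}
Then the tangent map has norm at most $C(1+m_1/v+Tm_1^2m_2/v^2)$ for
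$t\le T$.
\end{lemma}

\begin{proof}
If $|X|\le v$ at all times, Gronwall's inequality gives the bound $e$.
Otherwise $|X|\ge v/e$ at all times, because
$|d\ln|X|/dt|\le\|DX\|$. Write a deviation vector as
$w=w_1X+w_2X^\perp/|X|^2$. The vector $X$ solves the variational equation,
which preserves area, so $w_2$ is constant. Substitution then gives
$|\dot w_1|\le2|w_2|\,\|DX\|/|X|^2$. Integrate this, using
$|w_2|\le m_1|w(0)|$ and $|w_1(0)|\le e|w(0)|/v$.
\end{proof}

We now describe the flow of $H_2+Z$. Write
$b_\nu=\sqrt{I_\nu}\,e^{-i\vartheta_\nu}$. By (G1), the resonances are integer
multiples of primitive resonances $k$ whose supports are more than $R^3$
apart. Call the modes in these supports \emph{active}. Then $Z$ is a function
of the actions and of the angles $\theta_k=k\cdot\vartheta$. It is polynomial
in the inactive actions, which are conserved.

The actions in the support of $k$ move along the line $I+sk$. The pair
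$(s,\theta_k)$ follows the vector field $X$ of the Hamiltonian
$s\,k\cdot\omega+Z^{k}$, where $Z^{k}$ collects the monomials that contain a
mode of this support. This planar system depends only on modes within distance
$R^2$ of the support. Since $\omega_\nu\ge1/\sqrt2>\delta$, the vector $k$ has
entries of both signs. So if $|b_\nu(0)|\le2R^2$, the variable $s$ ranges over
an interval of length at most $CR^4$, and $|b_\nu(t)|\le R^3$ at all times.

Let the \emph{strip} be the part of the $(s,\theta_k)$ cylinder on which all
actions in the support of $k$ are at least $T^{-34}$. Monomials contain
nonnegative integer powers of the $\sqrt{I_\nu}$. Hence Lemma~\ref{l:NF}(a)
and (L3) give, on the strip,
\begin{equation}\label{eq:X}
|X|\le T^{17},\qquad\|DX\|\le T^{51}.
\end{equation}
Call a point $b$ with all $|b_\nu|\le2R^2$ \emph{tame} if, for each $k$:
(i) the actions in the support of $k$ are at least $T^{-6}$; (ii) the planar
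orbit stays in the strip up to time $T$; (iii) it satisfies (\ref{eq:slow})
with $v=T^{-18}$.

\begin{lemma}\label{l:tame}
At a tame point the tangent map of $H_2+Z$ has norm at most $T^{400}$ for
$0\le t\le T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:plane} and (\ref{eq:X}), each planar tangent map is bounded by
$T^{123}$. The planar propagator between any two times is then bounded by
$T^{246}$. As in (\ref{eq:X}), the absolute row sums of the Hessian of $Z$ in
the variables $(I,\theta)$ are at most $T^{51}$ along the orbit.

A deviation vector of norm $1$ changes the initial actions by at most $2R^3$
and, by (i), the initial active angles by at most $T^3$. The change of the
actions acts on the planar variational equation as a force of size at most
$T^{52}$. By Duhamel's formula, the variations of all $\theta_k(t)$ and
$I_\nu(t)$ are at most $T^{300}$.

Every mode rotates through the angle
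$\int_0^t(\omega_\nu+\partial Z/\partial I_\nu)\,dt'$, whose variation is at
most $T^{352}$. An inactive amplitude is its initial value rotated through
this angle. For an active one, the variation of $\sqrt{I_\nu}$ is at most
$T^{317}$. Hence the variation of each $b_\nu(t)$, $\nu\in\cN$, is at most
$T^{353}$. Finally $|\cN|\le T$, and the remaining modes rotate freely.
\end{proof}

\begin{lemma}\label{l:prob}
Let $\tilde a\in\mathbb C^{\cN}$ be random with density $p$. Suppose that, up
to a negligible probability, $\tilde a$ lies in a set $\mathcal T$ on which
$|a_\nu|\le R^2$ and
\begin{equation}\label{eq:dens}
p(a')\ge p(a)/2\quad\text{for }a\in\mathcal T,\ \|a'-a\|\le2T^{-2}.
\end{equation}
Then $\tilde b=\Phi^{-1}(\tilde a)$ is tame with probability at least
$1-CT^{-3/2}$.
\end{lemma}

\begin{proof}
Let $B\subset\Phi^{-1}\mathcal T$. Let $\tau_y$, $y\in U\subset\mathbb R^2$,
be injective volume-preserving maps that move each point of $B$ by at most
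$T^{-2}$. The map $\Phi$ preserves volume and is $2$-Lipschitz, so
(\ref{eq:dens}) gives $\PP(\tilde b\in B)\le2\int_{\tau_yB}p\circ\Phi$.
Averaging over $y$, we get
\begin{equation}\label{eq:avg}
\PP(\tilde b\in B)\le\frac{2}{|U|}\sup_{b'}
\bigl|\{y\in U:b'\in\tau_yB\}\bigr| .
\end{equation}
First let $\tau_y$ translate one $b_\nu$ within a disc of radius $T^{-2}$.
This shows that $|\tilde b_\nu|<T^{-3}$ has probability at most $CT^{-2}$,
which handles (i).

Next we show that, in any strip, the points violating (ii) or (iii) have area
at most $CT^{-16}$. Every monomial that depends on $\theta_k$ contains every
mode in the support of $k$. So $|\dot s|\le T^{-17}$ on the two boundary
circles of the strip. The flow preserves area, hence the points that reach
these circles by time $T$ have area at most $4\pi T^{-16}$.

For (iii), restrict a component $X_i$ to a coordinate line. It is either a
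trigonometric polynomial of bounded degree, or a polynomial of bounded degree
in boundedly many functions $(I_\nu+sk_\nu)^{\pm1/2}$. By B\'ezout's theorem
it takes almost every value at most $C$ times, whatever its coefficients are.
Thus $\int\mathbf 1_{|X_i|\le v}|\partial_jX_i|\le Cv$ along each line in
direction $j$, and
\[
\int_{\rm strip}\mathbf 1_{|X|\le v}\|DX\|\,ds\,d\theta_k\le CR^4v\le Tv .
\]
By area preservation and Markov's inequality, the points that satisfy (ii) but
not (iii) have area at most $T^2v=T^{-16}$.

Now let $B$ consist of the points of $\Phi^{-1}\mathcal T$ that satisfy (i)
but violate (ii) or (iii) for a given $k$. Apply (\ref{eq:avg}) with
\[
\tau_y(I,\vartheta)=(I+y_1k,\ \vartheta+y_2k/|k|^2),\qquad
|y_1|,|y_2|\le T^{-7}.
\]
By (i) these maps are defined on $B$ and move points by less than $T^{-2}$.
They translate $(s,\theta_k)$ by $y$ within one planar system. Hence
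$\PP(\tilde b\in B)\le CT^{-16}/T^{-14}=CT^{-2}$. It remains to sum over at
most $|\cN|\le CT^{1/2}$ active modes and primitive resonances.
\end{proof}

%==============================
\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{th:1}]
The bound (\ref{eq:G}) is Lemma~\ref{l:G}. We compare the true orbit with a
tame orbit of the normal form.

\emph{The reference point.} Let $a$ be the mode amplitudes of (\ref{eq:init})
after the part of $u$ outside $|l|\le L$ is removed. Extend $g$ to an
independent Gaussian sequence on the whole lattice. Let
$\tilde a\in\mathbb C^\cN$ be defined like $a$, but with $\sigma g_l$ added at
every site. By orthonormality, the real and imaginary parts of the
$\tilde a_\nu$ are independent Gaussian variables with variances comparable to
$\sigma^2$. Their means are at most $C\sqrt R$ by (L2).

Up to a negligible probability, each of $g_l$ ($|l|\le L$), $a_\nu$,
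$\tilde a_\nu$ and $\tilde a_\nu-a_\nu$ ($\nu\in\cN$) is within $R$ standard
deviations of its mean. Then $|a_\nu|,|\tilde a_\nu|\le R^2$. Within distance
$2T^{-2}$ of such an $\tilde a$, the gradient of $\ln p$ is at most
$CR|\cN|^{1/2}/\sigma\ll T^2$, so (\ref{eq:dens}) holds. By
Lemma~\ref{l:prob}, with probability at least $1-1/T$ all these bounds hold
and $\tilde b=\Phi^{-1}(\tilde a)$ is tame. We work on this event.

Put $b=\Phi^{-1}(a)$. For the finite chain $a=\tilde a$, and we set
$\hat b=b$. On $\mathbb Z$, (L1) and (L2) show that $a$ is negligible on the
modes with $|l_\nu|>L+R$, and that $a-\tilde a$ is negligible on those with
$|l_\nu|\le L-R$. Set
\[
\hat b_\nu=\begin{cases}
\tilde b_\nu,&|l_\nu|\le L-2R^3,\\
b_\nu,&L-2R^3<|l_\nu|\le L+2R^3,\\
0,&|l_\nu|>L+2R^3 .
\end{cases}
\]
By Lemma~\ref{l:NF}(d), $\|\hat b-b\|$ is negligible. By (G2), tameness
involves only the modes in the first line, so $\hat b$ is tame. Let
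$\hat b(t)$ be its orbit under $H_2+Z$. By Lemma~\ref{l:tame} and
symplecticity, the linearized propagator along this orbit, between any two
times in $[0,T]$, is bounded by $K=T^{800}$.

\emph{The neglected terms.} The exact Hamiltonian is
\[
H\circ\Phi=H_2+Z+\mathcal P,\qquad
\mathcal P=\mathcal R+\rho(F_0-F)\circ\Phi .
\]
The modes with $|l_\nu|>L+2R^3$ are inactive, so they vanish along
$\hat b(t)$. By Lemma~\ref{l:NF}(d) and (L2), the lattice state corresponding
to $\Phi(\hat b(t))$ has negligible $\ell^2$ norm on $|l|>L+4R^3$. On the
other sites, (L1) shows that the linear form $x_l$ differs negligibly in norm
from its truncation. So the first and second derivatives of $F_0-F$ are
negligible at $\Phi(\hat b(t))$. With Lemma~\ref{l:NF}(b),(c), the first and
second derivatives of $\mathcal P$ at $\hat b(t)$ are much smaller than
$\iota=T^{-1700}$.

On the complex $\ell^2$ ball of radius $2$ around $\hat b(t)$ we have
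$|H\circ\Phi|\le R^C\rho^{-3}$, because $|F_0(a)|\le C\|a\|^4$. By Cauchy's
estimate the third derivative of $H\circ\Phi$ is much smaller than $T$ on the
ball of radius $1$.

\emph{Comparison.} Write the true orbit as $\Phi(\hat b(t)+d(t))$. By
(\ref{eq:u}), $\|d(0)\|\le\iota$. As long as $\|d\|\le4KT\iota$, the vector
$d$ obeys the variational equation of $H_2+Z$ with an error of at most
$\iota+\iota\|d\|+T\|d\|^2\le2\iota$. Duhamel's formula then gives
$\|d\|\le3KT\iota$. By continuity this bound holds on all of $[0,T]$, which
proves the statement about the tails.

The coefficient operators of the two variational equations differ by at most
$\iota+3KT^2\iota\le1/(2KT)$. A second use of Duhamel's formula bounds the
true tangent map, in the variables $b$, by $2K$. Returning to $x$ gives
$\|M(t)\|\le CK\le T^{c_0}$, which is (\ref{eq:main}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
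For the DDNLS chain, $\mu_\rho$ is the law of (\ref{eq:init}) with $u=0$,
$\sigma=1$. For the DKG chain the density of $a$ is proportional to
$\exp(-H_2-\rho F_0)$, with $F_0$ even and convex. By the Brascamp-Lieb moment
inequality \cite{BL76}, linear functions of $a$ then have moments no larger
than for $F_0=0$. So $|a_\nu|\le R$ for all $\nu$, up to a negligible
probability. Near this set $\|\nabla\ln p\|\le R^C/\rho$, and (\ref{eq:dens})
holds. On the finite chain the preceding proof uses the initial distribution
only through Lemma~\ref{l:prob}. Thus, for both models and every realization
in $\mathcal G$, we have $\|M(T)\|\le T^{c_0}$ outside a set of
$\mu_\rho$-measure $1/T$.

On that set we use the variational equation directly. It gives
$\ln\|M(T)\|\le CT(1+\mathcal E)$, where $\mathcal E$ is the conserved
quantity $H_K$ or $S$. The root mean square of $\mathcal E$ is at most
$CL\rho\le C/\rho$. Since $\mu_\rho$ is invariant, the subadditive ergodic
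theorem \cite{K73} and the Cauchy-Schwarz inequality give
\[
\int\Lambda_1\,d\mu_\rho\le\frac1T\int\ln\|M(T)\|\,d\mu_\rho
\le\frac{c_0\ln T}{T}+\frac{C}{\rho\sqrt T}.
\]
Running the argument with $2A+4$ in place of $A$ makes the right-hand side
smaller than $\rho^A$.
\end{proof}

%==============================
\section{Summary and discussion}
\label{sec:sum}

We proved that typical wave packets of the DKG and DDNLS lattices obey the
regular bound $|\Lambda|\le C\ln(1/\rho)/t$ when
$L\rho^{2-\varepsilon}\ll1$, up to times given by any power of $1/\rho$.
Neither strong disorder nor a small total norm is required.

A packet that spreads evenly at fixed norm has $L\rho^2\propto1/L$, and so
moves into this regime. In the weak chaos scenario $\rho\propto t^{-1/6}$, and
the law $\Lambda\propto t^{-1/4}$ of \cite{SGF13,SMS18} corresponds to a
stretching rate $\rho^{3/2}$. During the time $\rho^{-6}$ spent at density
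$\rho$, deviation vectors would grow by a factor $\exp(c\rho^{-9/2})$.
Theorem~\ref{th:1} allows only a power of $1/\rho$. The strong chaos laws
correspond to the rate $\rho^{6/5}$, which is excluded in the same way, as is
every other power of $\rho$. For these packets the Lyapunov time $1/\Lambda$
grows beyond all the power-law spreading times, which reverses the ordering of
time scales extrapolated in \cite{SMS18}.

The conclusion does not depend on how the packet was produced. Take
$\rho=2^{-j}$ and $L=\lfloor\rho^{-2+2\varepsilon}\rfloor$. The probabilities
(\ref{eq:G}) are then summable in $j$. By the Borel-Cantelli lemma, for almost
every disorder realization and all large $j$, the theorem applies to
\emph{every} state satisfying (\ref{eq:u}), including any reached by earlier
chaotic spreading. If such a state still carries a chaotic seed, a single
random perturbation of relative size $\rho^A$ suppresses it for a time
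$\rho^{-A}$, with probability at least $1-\rho^A$. The measured values of
$\alpha_\Lambda$ therefore cannot describe an asymptotic regime that is robust
under such perturbations.

The results have limits. We have not estimated $\rho_0$, which is presumably
far below the densities reached numerically, so there is no conflict with the
data of \cite{SMS18}. Exceptional initial conditions, such as those very close
to a separatrix, are not covered. We do not prove that a particular
unperturbed orbit avoids them, nor that a concentrated packet ever becomes
dilute. Theorem~\ref{th:2} bounds $\Lambda_1$ but does not show that it
vanishes. Finally, we give no lower bound on the probability of chaos.
Basko's results \cite{B12} suggest that the exponent $2$ in (\ref{eq:G}) is
optimal. Proving this, and treating two-dimensional lattices, are questions
that we leave open.

%==============================
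\end{document}
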